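\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}

\begin{document}

\title[Two-sided resolvent estimates for arbitrary measures]{Two-sided resolvent and heat kernel estimates for arbitrary measures on p.c.f. self-similar fractals and blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A regular harmonic structure on a post-critically finite self-similar (pcfss) set determines an energy, and each choice of measure then determines a Laplacian $\Delta$. For Bernoulli measures, the kernel $G^{(z)}(x,y)$ of $(z-\Delta)^{-1}$ was written as a self-similar series in~\cite{IPRRS}. Rogers~\cite{Rog} estimated this kernel for one measure, the Hausdorff measure of the resistance metric. Let $S$ be its dimension, and write $z=\lambda e^{i\beta}$ with $|\beta|<\pi$ and $\kappa=\cos(\beta/2)$. His main result, \cite[Theorem~9.6]{Rog}, is
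\begin{equation}\label{rogers}
 |G^{(z)}(x,y)|\lesssim \kappa^{-1}|1+z|^{-1/(S+1)}\exp\bigl(-c\kappa\, d_{k(\lambda)}(x,y)\bigr),
\end{equation}
together with similar bounds for piecewise eigenfunctions and normal derivatives. Here $d_{k(\lambda)}$ is the chemical distance at the scale corresponding to $\lambda$. Three questions were left open there: whether other Bernoulli measures can be allowed on blowups, whether there are sharp bounds off the positive real axis, and how heat kernel lower bounds might be derived from the resolvent.

In this paper we answer these questions, for \emph{every} Radon measure of full support and every closed Dirichlet set. We need neither self-similarity nor finite ramification, only a local resistance form whose metric is doubling. The measure need not be doubling and may have atoms, and the constants do not depend on it. From the volumes of balls we define a length scale $\rho_\lambda(x)$, and we let $D_\lambda(x,y)$ count the steps of that size needed to go from $x$ to $y$. Our main result, Theorem~\ref{main}, is that
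\begin{equation}\label{intro}
 e^{-C(1+D_\lambda(x,y))/\theta}\le\frac{|G^{(z)}(x,y)|}{\sqrt{\rho_\lambda(x)\rho_\lambda(y)}}\le \frac{C}{\kappa}\,e^{-c\kappa D_\lambda(x,y)} .
\end{equation}
The upper bound holds for all $z\notin(-\infty,0]$. The lower bound holds on every ray, outside a proportion $\theta$ of each dyadic interval, with $C$ independent of the ray. One would like to have no exceptional set, at least in a narrow sector. We prove that this is so on the positive axis, and in every sector on dendrites, but that it is false in general, even in the setting of~\cite{Rog}: on an explicit pcfss set the kernel has zeros in every sector about the positive axis (Theorem~\ref{zeros}).

From the resolvent we then obtain matching upper and lower heat kernel bounds in the same generality (Theorem~\ref{heat}). Such bounds were proved for the Hausdorff measure on pcfss sets by Hambly and Kumagai~\cite{HK}. The general theory in~\cite{Kig09,Kig12,GT} is formulated for volume doubling measures, as is the recent chain formulation in~\cite{Chain}. The results we know for non-doubling measures, such as~\cite{BK,HKK,Cro,CHK}, concern particular classes of measures, and describe typical points or leave a gap between the two bounds. The new feature of our estimate is that the chain from $x$ to $y$ must visit a point near which there is enough mass to hold the diffusion. As usual, the constants in the upper and lower exponents differ.

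Several ingredients are borrowed. The function $\rho_\lambda$ is a version of Otelbaev's function (see~\cite{FNR}) and of the critical radius used by Shen~\cite{Shen} and Mayboroda and Poggi~\cite{MP}, who proved two-sided exponential bounds for Schr\"odinger operators on $\mathbb{R}^n$ under regularity conditions on the potential. For the line see also~\cite{DH}. The passage from a Hardy inequality to decay follows Agmon~\cite{Agm} and Ancona~\cite{Anc}, we prove the Hardy inequality by Wannebo's device~\cite{Wan}, and the exponential weights are those of Combes and Thomas~\cite{CT} and Davies~\cite{Dav}. The idea of carrying information away from the positive axis by function theory is from~\cite{Rog}, though we use it for lower rather than upper bounds.

The setting is fixed in Section~\ref{prelim}, and $\rho_\lambda$ and $D_\lambda$ are introduced in Section~\ref{chains}. Section~\ref{hardysec} contains the Hardy inequality and Section~\ref{mainsec} the main theorem. In Section~\ref{pcfsec} we specialize to pcfss sets, recover~\eqref{rogers} and its companions, and treat blowups. The example with zeros is in Section~\ref{zerosec} and the heat kernel is in Section~\ref{heatsec}.

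\section{Resistance forms: Energy, Metric, Laplacian and Resolvent kernel}\label{prelim}

Let $(\E,\F)$ be a resistance form on a set $X$, in the sense of~\cite{Kig01,Kig12}. Its resistance metric $R(x,y)$ is the best constant in
\begin{equation}\label{holder}
 |u(x)-u(y)|^2\le R(x,y)\,\E(u),\qquad u\in\F .
\end{equation}
We write $B(x,r)$ for the open balls of this metric.

\begin{assumption}\label{standing}
The space $(X,R)$ is complete, each ball can be covered by $N$ balls of half the radius, and $\E(u,v)=0$ whenever $u,v\in\F$ have disjoint supports. We fix any Radon measure $\mu$ of full support and any closed set $Z\subsetneq X$, possibly empty.
\end{assumption}

\begin{notation}
The constants $c,C>0$, and those implicit in $\lesssim$ and $\simeq$, depend only on $N$ and, from Definition~\ref{stepdef} onward, on the number $\epsilon$ chosen there. In particular they are independent of $\mu$, $Z$ and $z$. For $z\notin(-\infty,0]$ we always write $\beta=\arg z\in(-\pi,\pi)$ and $\kappa=\cos(\beta/2)$.
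\end{notation}

The following lemma is well known (compare~\cite{Kum,Kig12}). We give the proof to show that it does not involve the measure.

\begin{lemma}\label{cutoff}
For $x\in X$ and $r>0$ there is $\psi\in\F$ with $0\le\psi\le1$, $\psi=1$ on $B(x,r)$, $\psi=0$ off $B(x,2r)$, and $\E(\psi)\lesssim1/r$.
\end{lemma}
\begin{proof}
For $y\ne x$ take $0\le h_y\le1$ with $h_y(x)=1$, $h_y(y)=0$ and $\E(h_y)=1/R(x,y)$. By~\eqref{holder}, $(2h_y-1)_+$ vanishes on $B(y,R(x,y)/4)$. Cover $X\setminus B(x,r)$ by such balls, using boundedly many centers from each annulus $\{2^jr\le R(x,\cdot)<2^{j+1}r\}$, and let $\psi_x$ be the infimum of the corresponding functions. Since $\E(u\wedge v)\le\E(u)+\E(v)$, weak compactness gives $\psi_x\in\F$ and $\E(\psi_x)\lesssim\sum_j(2^jr)^{-1}\lesssim1/r$. This function vanishes off $B(x,r)$, and by~\eqref{holder} it is at least $1/2$ on $B(x,cr)$. Let $\psi$ be the maximum of $1\wedge2\psi_{x'}$ over a $cr$-net of points $x'\in B(x,r)$.
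\end{proof}

Truncating, multiplying by these cutoffs with $r\to\infty$, and taking convex combinations, we see that compactly supported functions are dense in $\F\cap L^2(\mu)$. Thus $(\E,\F\cap L^2(\mu))$ is a strongly local regular Dirichlet form \cite[Theorem~9.4]{Kig12}. It has energy measures $\Gamma(u,v)$, of total mass $\E(u,v)$, which are local and obey the Leibniz and chain rules \cite[Section~3.2]{FOT}. We extend $\E$ and $\Gamma$ bilinearly to complex functions, write $\E(u)=\E(u,\bar u)$ and $\Gamma(u)=\Gamma(u,\bar u)$, and for $\lambda>0$ put
\[
 \E_z(u,v)=\E(u,v)+z\int uv\,d\mu,\qquad \Gamma_\lambda(u)=\Gamma(u)+\lambda|u|^2\mu,\qquad \|u\|_\lambda^2=\E_\lambda(u,\bar u).
\]
The norm of $L^2(\mu)$ is written $\|\cdot\|_{L^2}$. Let $\HH$ be the Hilbert space of those $u\in\F\cap L^2(\mu)$ that vanish on $Z$, and let $\Delta$ be the generator of $(\E,\HH)$. The subspace $\HH_c$ of functions with compact support in $X\setminus Z$ is dense, because a real $u$ is the limit of $u-(-t)\vee(u\wedge t)$ as $t\downarrow0$.

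\begin{lemma}\label{localholder}
There is $A=A(N)\ge4$ such that $|u(y)-u(y')|^2\lesssim r\,\Gamma(u)(B(x,Ar))$ for all $u\in\HH$ and $y,y'\in B(x,2r)$.
\end{lemma}
\begin{proof}
We may take $u$ real and, after an affine change and truncation, assume $u(y)=0$, $u(y')=1$ and $0\le u\le1$. If $\psi$ is the cutoff for $B(x,Ar/2)$ then
$1\le4r\E(u\psi)\le8r\,\Gamma(u)(B(x,Ar))+C/A$. Take $A\ge2C$.
\end{proof}

Point evaluations are bounded on $\HH$, and
\begin{equation}\label{coercive}
 \re\bigl(e^{-i\beta/2}\E_z(u,\bar u)\bigr)=\kappa\|u\|_{|z|}^2 .
\end{equation}
By the Lax--Milgram lemma there is a unique $G^{(z)}(\cdot,y)\in\HH$ with $\E_z(G^{(z)}(\cdot,y),v)=v(y)$ for all $v\in\HH$. This is the kernel of $(z-\Delta)^{-1}$. It is symmetric, and as an element of $\HH$ it is continuous in $(z,y)$ and holomorphic in $z$. For $z=\lambda>0$ it is non-negative by the Markov property, and hence decreasing in $\lambda$. If $s\notin Z$ then $G^{(z)}(s,s)\ne0$ by~\eqref{coercive}, and the kernel for the Dirichlet set $Z\cup\{s\}$ is
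\begin{equation}\label{puncture}
 G^{(z)}(x,y)-\frac{G^{(z)}(x,s)G^{(z)}(s,y)}{G^{(z)}(s,s)},
\end{equation}
since this function vanishes at $x=s$ and has the defining property.

\section{Resistance Scales and Chains}\label{chains}

\begin{definition}
For $\lambda>0$, with the convention $R(x,\emptyset)=\infty$, let
\[
 \rho_\lambda(x)=\min\Bigl\{\inf_{s\in Z}R(x,s),\ \inf\{r>0:\lambda r\mu(B(x,r))\ge1\}\Bigr\},
 \qquad m_\lambda(x,y)=\sqrt{\rho_\lambda(x)\rho_\lambda(y)} .
\]
\end{definition}

It is immediate that $\rho_\lambda$ is finite, $1$-Lipschitz and positive off $Z$, and that
\begin{equation}\label{rhomono}
 \rho_\lambda/K\le\rho_{K\lambda}\le\rho_\lambda\qquad(K\ge1).
\end{equation}
We drop the subscript when $\lambda$ is fixed.

\begin{lemma}\label{diag}
For $x\notin Z$ and $u\in\HH$,
\begin{equation}\label{localsup}
 \sup_{B(x,2\rho(x))}|u|^2\lesssim\rho(x)\,\Gamma_\lambda(u)\bigl(B(x,A\rho(x))\bigr).
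\end{equation}
Moreover $G^{(\lambda)}(x,x)\simeq\rho_\lambda(x)$.
\end{lemma}
\begin{proof}
Put $r=\rho(x)$. Either $B(x,2r)$ meets $Z$ or $2\lambda r\mu(B(x,2r))\ge1$. In both cases $\inf_{B(x,2r)}|u|^2\le2\lambda r\int_{B(x,2r)}|u|^2d\mu$, so Lemma~\ref{localholder} gives~\eqref{localsup}. Now
\[
 G^{(\lambda)}(x,x)=\|G^{(\lambda)}(\cdot,x)\|_\lambda^2=\sup_u|u(x)|^2/\|u\|_\lambda^2,
\]
so $G^{(\lambda)}(x,x)\lesssim r$. The cutoff $\psi$ for $B(x,r/2)$ lies in $\HH$ and has $\|\psi\|_\lambda^2\lesssim1/r$, because $\lambda r\mu(B(x,r))\le1$. This gives the reverse inequality.
\end{proof}

\begin{definition}\label{stepdef}
Lemma~\ref{diag} provides $\epsilon_0=\epsilon_0(N)\le1/2$ such that $G^{(\lambda)}(x,x)\ge4\epsilon_0\rho_\lambda(x)$. Fix any $0<\epsilon\le\epsilon_0$. A pair $x,x'\in X\setminus Z$ is a \emph{$\lambda$-step} if
\[
 R(x,x')\le\epsilon\min\{\rho_\lambda(x),\rho_\lambda(x')\}.
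\]
Let $D_\lambda(x,y)\in[0,\infty]$ be the least number of $\lambda$-steps in a chain from $x$ to $y$.
\end{definition}

Note that $D_\lambda$ increases with $\lambda$. Applying~\eqref{holder} to $G^{(\lambda)}(\cdot,x)$, we get
\begin{equation}\label{near}
 G^{(\lambda)}(x',x)\ge\tfrac12G^{(\lambda)}(x,x)\qquad\text{if }R(x,x')\le\epsilon\rho_\lambda(x).
\end{equation}

We also need a Whitney covering. Put $\sigma=\epsilon/20$, and choose a maximal set $P\subset X\setminus Z$ for which the balls $B(p,\sigma\rho(p))$, $p\in P$, are disjoint. Let $Q_p=B(p,7\sigma\rho(p))$. Because $\rho$ is $1$-Lipschitz, the balls $B(p,3\sigma\rho(p))$ cover $X\setminus Z$, every point of $Q_p$ forms a step with $p$, and $p,q$ form a step whenever $Q_p$ meets $Q_q$. By the doubling property, each $Q_p$ meets boundedly many $Q_q$, and each compact subset of $X\setminus Z$ meets finitely many. Dividing the cutoffs for $B(p,3\sigma\rho(p))$ by their sum, we obtain a partition of unity $\{\phi_p\}$ on $X\setminus Z$ with $\phi_p$ supported in $Q_p$ and $\E(\phi_p)\lesssim1/\rho(p)$.

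\begin{definition}
Let $0\le\tau\le1$ and let $F:X\setminus Z\to\mathbb{R}$ change by at most $\tau$ on each $\lambda$-step. We call $f=\sum_pF(p)\phi_p$ the \emph{weight} associated with $F$, and say that it has slope $\tau$ at scale $\lambda$.
\end{definition}

Such a weight satisfies $|f-F|\le\tau$. On $Q_p$ we have $f-F(p)=\sum_q(F(q)-F(p))\phi_q$, so $\Gamma(f)(Q_p)\lesssim\tau^2/\rho(p)$. Therefore
\begin{equation}\label{weightenergy}
 \int_{X\setminus Z}|u|^2\,d\Gamma(f)\lesssim\tau^2\mathcal{S}(u),\qquad\text{where}\quad
 \mathcal{S}(u)=\sum_{p\in P}\frac1{\rho(p)}\sup_{Q_p}|u|^2 .
\end{equation}

\section{A Hardy inequality}\label{hardysec}

We cannot simply sum~\eqref{localsup} over $P$, because for a general measure the balls $B(p,A\rho(p))$ have unbounded overlap. The resulting inequality is nevertheless true, and it is what allows us to assume nothing about $\mu$ and $Z$.

\begin{proposition}\label{hardy}
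$\mathcal{S}(u)\lesssim\|u\|_\lambda^2$ for all $u\in\HH$.
\end{proposition}
\begin{proof}
By Fatou's lemma we may assume $u\in\HH_c$, so that $\mathcal{S}(u)<\infty$. Let $x\notin Z$ and $j\in\mathbb{Z}$. The points $p\in P$ with $2^j\le\rho(p)<2^{j+1}$ and $R(x,p)<A\rho(p)$ are $\sigma2^j$-separated, so there are boundedly many of them. There are none unless $(A+1)2^{j+1}>\rho(x)$. Hence for $0<\tau<1$,
\[
 \sum_{p:\,R(x,p)<A\rho(p)}\rho(p)^{-2\tau}\lesssim\tau^{-1}\rho(x)^{-2\tau}.
\]
Together with~\eqref{localsup} this shows that, for $v\in\HH_c$,
\[
 \sum_p\rho(p)^{-1-2\tau}\sup_{Q_p}|v|^2\lesssim\tau^{-1}\int\rho^{-2\tau}\,d\Gamma_\lambda(v).
\]
The weight $f$ associated with $\tau\log\rho$ has slope $\tau$, and $e^f\simeq\rho^\tau$. Take $v=e^fu$. Since $d\Gamma_\lambda(v)\le2e^{2f}\bigl(d\Gamma_\lambda(u)+|u|^2d\Gamma(f)\bigr)$, we find from~\eqref{weightenergy} that
\[
 \mathcal{S}(u)\le C\tau^{-1}\|u\|_\lambda^2+C\tau\,\mathcal{S}(u),
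\]
with $C$ independent of $\tau$. Choose $\tau$ so that $C\tau\le1/2$.
\end{proof}

\begin{lemma}\label{conj}
Let $f$ be a bounded weight of slope $\tau$ at scale $\lambda$. Then multiplication by $e^{\pm f}$ is bounded on $\HH$, and for $u,v\in\HH$
\begin{align}
 |\E(e^{-f}u,e^fv)-\E(u,v)|&\lesssim\tau\|u\|_\lambda\|v\|_\lambda,\label{conj1}\\
 |\E(e^{-f}v,e^fv)-\E(v,v)|&\lesssim\tau^2\|v\|_\lambda^2.\label{conj2}
\end{align}
\end{lemma}
\begin{proof}
By~\eqref{weightenergy} and Proposition~\ref{hardy} we have $\int|u|^2d\Gamma(f)\lesssim\tau^2\|u\|_\lambda^2$. This gives boundedness on $\HH_c$, hence on $\HH$. On $\HH_c$,
\[
 \E(e^{-f}u,e^fv)-\E(u,v)=\int v\,d\Gamma(u,f)-\int u\,d\Gamma(v,f)-\int uv\,d\Gamma(f).
\]
Apply the Cauchy--Schwarz inequality, noting that the first two terms cancel if $u=v$.
\end{proof}

\section{Estimates of the resolvent kernel away from the negative real axis}\label{mainsec}

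The main result is the following. By a dendrite we mean a compact, connected, locally connected space containing no simple closed curve, such as an interval or the Vicsek set.

\begin{theorem}\label{main}
Under Assumption~\ref{standing}, let $x,y\in X\setminus Z$, and write $z=\lambda e^{i\beta}$, $m_\lambda=m_\lambda(x,y)$ and $D_\lambda=D_\lambda(x,y)$.
\begin{enumerate}
\item[(a)] For all $\lambda>0$ and $|\beta|<\pi$,
\[
 |G^{(z)}(x,y)|\lesssim\kappa^{-1}m_\lambda\,e^{-c\kappa D_\lambda}.
\]
\item[(b)] For all $\lambda>0$ we have $G^{(\lambda)}(x,y)\gtrsim m_\lambda2^{-D_\lambda}$.
\item[(c)] Given $|\beta|<\pi$, $\Lambda>0$ and $0<\theta<1$, the bound
\[
 |G^{(z)}(x,y)|\ge m_\lambda\,e^{-C(1+D_\lambda)/\theta}
\]
holds for all $\lambda\in[\Lambda,2\Lambda]$ outside a set of Lebesgue measure at most $\theta\Lambda$. This set may depend on $x$, $y$ and $\beta$, but $C$ does not.
\item[(d)] If $X$ is a dendrite then $|G^{(z)}(x,y)|\ge m_\lambda e^{-C(1+D_\lambda)/\kappa}$ for all $\lambda>0$ and $|\beta|<\pi$.
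\end{enumerate}
\end{theorem}

\begin{remark}
The dependence on the angle in (a) and (c) is of the best possible order. The factor $\kappa^{-1}$ is forced by the poles of the resolvent when $X$ is compact. On $\mathbb{R}$ with Lebesgue measure, $|G^{(z)}(x,y)|=\frac12\lambda^{-1/2}e^{-\kappa\sqrt\lambda|x-y|}$, so the rate in (a) is attained. If we add the Dirichlet set $Z=\{0\}$ and let $\lambda\to0$ with $x,y>0$, then on every ray $G^{(z)}(x,y)\to\sqrt{xy}\,e^{-|\log(x/y)|/2}$, while $m_\lambda\to\sqrt{xy}$ and $1+D_\lambda\simeq1+|\log(x/y)|$. So the rate in (c) is attained too. Finally, the constants must depend on $N$: at the junction of $n$ half-lines, $G^{(\lambda)}(x,x)=n^{-1/2}\rho_\lambda(x)$.
\end{remark}

We prove the upper bound first.

\begin{lemma}\label{weighted}
There is $0<c_1\le1$ with the following property. If $|z|\ge\lambda$ and $f$ is a bounded weight of slope $c_1\kappa$ at scale $\lambda$, then for $v\in\HH$ and $y\notin Z$
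\begin{align}
 |\E_z(e^{-f}v,e^f\bar v)|&\ge\tfrac12\kappa\|v\|_\lambda^2,\label{wcoercive}\\
 \|e^fG^{(z)}(\cdot,y)\|_\lambda&\lesssim\kappa^{-1}e^{f(y)}\rho_\lambda(y)^{1/2}.\label{wgreen}
\end{align}
\end{lemma}
\begin{proof}
The first inequality follows from~\eqref{coercive} and~\eqref{conj1}. If $v=e^fG^{(z)}(\cdot,y)$, its left side is $e^{f(y)}|v(y)|$, which is $\lesssim e^{f(y)}\rho_\lambda(y)^{1/2}\|v\|_\lambda$ by~\eqref{localsup}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: parts (a) and (b)]
Let $f$ be the weight associated with the function $c_1\kappa\min\{D_\lambda(y,\cdot),n\}$. By~\eqref{localsup} and~\eqref{wgreen},
\[
 |G^{(z)}(x,y)|\lesssim\kappa^{-1}m_\lambda e^{f(y)-f(x)}.
\]
Letting $n\to\infty$ proves (a).

If $s,s'$ is a $\lambda$-step, then the positivity of~\eqref{puncture} and the bound~\eqref{near} give $G^{(\lambda)}(s',y)\ge\frac12G^{(\lambda)}(s,y)$. Hence $G^{(\lambda)}(x,y)\ge2^{-D_\lambda}G^{(\lambda)}(y,y)$, and by symmetry
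\begin{equation}\label{reallower}
 G^{(\lambda)}(x,y)\ge2^{-D_\lambda}g_\lambda,\qquad\text{where }g_\lambda=\sqrt{G^{(\lambda)}(x,x)G^{(\lambda)}(y,y)}\simeq m_\lambda .\qedhere
\end{equation}
\end{proof}

To obtain lower bounds that are uniform up to the spectrum, we replace the kernel by a bounded function. This is essentially the transmission coefficient of a passive two-terminal network.

\begin{lemma}\label{transmission}
Fix $x,y\notin Z$ and $\lambda>0$. There is a holomorphic function $h$ on $\{\re\omega>0\}$, with the same zeros as $\omega\mapsto G^{(\lambda\omega^2)}(x,y)$, such that
\[
 |h(\omega)|\le\min\bigl\{1,\ |G^{(\lambda\omega^2)}(x,y)|/g_\lambda\bigr\},\qquad h(1)\ge2^{-D_\lambda-3}.
\]
\end{lemma}
\begin{proof}
Put $x_1=x$, $x_2=y$ and $z=\lambda\omega^2$, and let $M(\omega)$ be the $2\times2$ matrix with entries
\[
 M_{ij}=\omega\,G^{(z)}(x_i,x_j)\bigl(G^{(\lambda)}(x_i,x_i)G^{(\lambda)}(x_j,x_j)\bigr)^{-1/2}.
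\]
If $u=\sum_j\xi_jG^{(z)}(\cdot,x_j)$, then $\sum_{i,j}\bar\xi_iG^{(z)}(x_i,x_j)\xi_j$ is the complex conjugate of $\E_z(u,\bar u)$. As $\arg\omega=\beta/2$, it follows from~\eqref{coercive} that $\re\xi^*M\xi\ge0$ for all $\xi\in\mathbb{C}^2$. Thus both singular values of $I+M$ are at least $1$. Consequently $|\det(I+M)|\ge1$, and the entry $-M_{12}/\det(I+M)$ of $(I+M)^{-1}$ has modulus at most $1$. Set
\[
 h(\omega)=\frac{M_{12}(\omega)}{(1+\omega)\det(I+M(\omega))}.
\]
The upper bounds hold because $|1+\omega|\ge\max\{1,|\omega|\}$. With $\gamma=G^{(\lambda)}(x,y)/g_\lambda\le1$ we have $h(1)=\gamma/(8-2\gamma^2)\ge\gamma/8$, and~\eqref{reallower} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: parts (c) and (d)]
For (c) we may assume $\beta\ge0$, by conjugation. We may also assume $D_\Lambda<\infty$, since otherwise $D_\lambda=\infty$ for all $\lambda\ge\Lambda$. Apply Lemma~\ref{transmission} with $\Lambda$ in place of $\lambda$. The function $U=-\log|h|$ is non-negative and superharmonic, and $U(1)\le D_\Lambda+3$.

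Consider first the sector $|\arg\omega|<\pi/4$. Harmonic measure at $1$ has density bounded below on the segment $[1,2]e^{-i\pi/4}$, so this segment contains a point $\omega_0$ with $U(\omega_0)\lesssim U(1)$. Now consider the sector $-\pi/2<\arg\omega<\beta/2$. Its opening lies in $[\pi/2,\pi)$, and $\omega_0$ is at angle at least $\pi/4$ from both sides. Hence harmonic measure at $\omega_0$ has density bounded below on $[1,2]e^{i\beta/2}$, uniformly in $\beta$. We conclude that
\[
 \int_1^2U(se^{i\beta/2})\,ds\lesssim U(\omega_0)\lesssim1+D_\Lambda .
\]
By Chebyshev's inequality, $|G^{(z)}(x,y)|\ge g_\Lambda e^{-C(1+D_\Lambda)/\theta}$ for all $\lambda=\Lambda s^2\in[\Lambda,2\Lambda]$ outside a set of measure $\theta\Lambda$. Since $g_\Lambda\gtrsim m_\lambda$ and $D_\Lambda\le D_\lambda$, this proves (c) after enlarging $C$.

For (d), assume $D_\lambda<\infty$ and $x\ne y$, and let $s$ be an interior point of the arc from $x$ to $y$. The indicator function of the component of $X\setminus\{s\}$ containing $x$ is locally constant off $s$. Multiplication by it is therefore a projection, orthogonal for both $\E$ and $L^2(\mu)$, on the space $\HH_c$ for the Dirichlet set $Z\cup\{s\}$, and hence on its closure. So the kernel for $Z\cup\{s\}$ vanishes at $(x,y)$ for all $z$. By (b) the arc must then avoid $Z$, and by~\eqref{puncture}
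\[
 G^{(z)}(x,y)=G^{(z)}(x,s)G^{(z)}(s,y)/G^{(z)}(s,s).
\]
The same applies to subarcs. Since $G^{(z)}$ is continuous and non-zero on the diagonal, a fine subdivision of the arc shows that $G^{(z)}(x,y)\ne0$, which is also true if $x=y$. Thus, for the function $h$ of Lemma~\ref{transmission}, $U=-\log|h|$ is harmonic and non-negative on the half-plane. Harnack's inequality gives $U(e^{i\beta/2})\le2\kappa^{-1}U(1)$, which proves (d).
\end{proof}

One more consequence of Lemma~\ref{transmission} will be needed for the heat kernel. It plays the role of Murugan's bound on the length of chains~\cite{Mur}.

\begin{lemma}\label{sqrtgrowth}
If $K>1$ then $G^{(K\lambda)}(x,y)\ge g_\lambda\exp\bigl(-2\sqrt K(D_\lambda(x,y)+3)\bigr)$.
\end{lemma}
\begin{proof}
On the slit $[\sqrt K,\infty)$ we have $|h|\le b$, where $b=G^{(K\lambda)}(x,y)/g_\lambda\le1$. The harmonic measure of the slit in the slit half-plane is $\frac2\pi\re\arcsin(\omega/\sqrt K)$, which at $\omega=1$ is at least $2/(\pi\sqrt K)$. By the two-constants theorem, $2^{-D_\lambda-3}\le b^{2/(\pi\sqrt K)}$.
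\end{proof}

\section{PCFSS fractals and blowups}\label{pcfsec}

Let $X$ be a connected pcfss set with maps $F_j$, boundary $V_0$, and a regular harmonic structure with scaling factors $r_j$. Its energy is a local resistance form, and $(X,R)$ is compact \cite[Chapter~3]{Kig01}. In this section constants may depend on the fractal and the harmonic structure.

Let $\Theta_k$ be the partition of $X$ into the maximal cells $F_w(X)$ with $r_w\le e^{-k}$, and let $d_k$ be the distance in the corresponding graph. Then
\begin{equation}\label{cells}
 \parbox{0.85\textwidth}{each cell of $\Theta_k$ has diameter $\lesssim e^{-k}$ and meets boundedly many others, and points of disjoint cells are at distance $\gtrsim e^{-k}$.}
\end{equation}
For the first two facts see \cite[Section~4.2]{Kig01}. For the third, take the piecewise harmonic function equal to $1$ at the vertices of one cell and $0$ at all other vertices. It has energy $\lesssim e^k$ and vanishes on every cell disjoint from the given one. Since a cell of $\Theta_k$ contains boundedly many cells of $\Theta_{k+1}$, it follows from~\eqref{cells} that $R$ is doubling. So Theorem~\ref{main} applies to every finite measure of full support, with Dirichlet ($Z=V_0$) or Neumann ($Z=\emptyset$) conditions.

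For $p\in V_0$, the piecewise eigenfunction $\eta_p^{(z)}\in\F$ is $1$ at $p$, is $0$ on $V_0\setminus\{p\}$, and satisfies $\E_z(\eta_p^{(z)},v)=0$ whenever $v$ vanishes on $V_0$. Its normal derivative at $q\in V_0$ is $\partial_n\eta_p^{(z)}(q)=\E_z(\eta_p^{(z)},\chi)$, for any $\chi\in\F$ that is $1$ at $q$ and $0$ on $V_0\setminus\{q\}$. By the Gauss--Green formula, the normal derivative of the Dirichlet kernel is $\partial_n'G^{(z)}(p,\cdot)=-\eta_p^{(z)}$. So the next result bounds the normal derivatives of the kernel as well.

\begin{proposition}\label{eta}
Let $\lambda=|z|$. Write $\rho^p$ for $\rho_\lambda$ with $Z=V_0\setminus\{p\}$, and $D^0$ for $D_\lambda$ with $Z=\emptyset$. Then for $p,q\in V_0$ and $x\in X$,
\begin{align*}
 |\eta_p^{(z)}(x)|&\lesssim\kappa^{-1}\bigl(\rho^p(x)/\rho^p(p)\bigr)^{1/2}e^{-c\kappa D^0(p,x)},\\
 |\partial_n\eta_p^{(z)}(q)|&\lesssim\kappa^{-1}\bigl(\rho^p(p)\rho^q(q)\bigr)^{-1/2}e^{-c\kappa D^0(p,q)}.
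\end{align*}
\end{proposition}
\begin{proof}
Let $f$ be the weight for $Z=\emptyset$ associated with $c_1\kappa D^0(p,\cdot)$, shifted so that $f(p)=0$, and let $v=e^f\eta_p^{(z)}$. By Lemma~\ref{diag} there is a real $\chi_p$, equal to $1$ at $p$ and $0$ on $V_0\setminus\{p\}$, with $\|\chi_p\|_\lambda^2\lesssim1/\rho^p(p)$. Since $\bar v-\chi_p$ vanishes on $V_0$, we get from~\eqref{wcoercive} and~\eqref{conj1}
\[
 \tfrac12\kappa\|v\|_\lambda^2\le|\E_z(e^{-f}v,e^f\bar v)|=|\E_z(e^{-f}v,e^f\chi_p)|\lesssim\|v\|_\lambda\|\chi_p\|_\lambda .
\]
The first bound now follows from $|v(x)|^2\lesssim\rho^p(x)\|v\|_\lambda^2$. The second follows from~\eqref{conj1} and the identity $e^{f(q)}\partial_n\eta_p^{(z)}(q)=\E_z(e^{-f}v,e^f\chi_q)$.
\end{proof}

\begin{remark}\label{recover}
Let $\mu$ be the Bernoulli measure with weights $r_j^S$, and let $e^{k(\lambda)}\simeq(1+\lambda)^{1/(S+1)}$. By~\eqref{cells}, $\mu(B(x,r))\simeq\min\{r,1\}^S$. So for $Z=\emptyset$ and $\lambda\ge1$ we have $\rho_\lambda\simeq e^{-k(\lambda)}$, and
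\[
 1+D^0\simeq1+d_{k(\lambda)} .
\]
Indeed, by~\eqref{cells} the ends of a step are at bounded $d_{k(\lambda)}$-distance, and two points of one cell of $\Theta_{k(\lambda)}$ are joined by boundedly many steps. For $\lambda<1$ both sides are bounded. For $Z=V_0$ we have $\rho_\lambda\simeq\min\{R(\cdot,V_0),e^{-k(\lambda)}\}$ and $D_\lambda\ge D^0$. Thus Theorem~\ref{main}(a) contains~\eqref{rogers} and adds decay at the boundary. Proposition~\ref{eta} gives the other four bounds of \cite[Theorem~9.6]{Rog}, with $1+|z|$ written for $|1+z|$.
\end{remark}

The blowup~\cite{Str} determined by an infinite word $j_1j_2\dotsm$ is the increasing union $\Omega$ of the sets $\Omega_{-n}=F_{j_1}^{-1}\circ\dots\circ F_{j_n}^{-1}(X)$. Each $\Omega_{-n}$ carries a rescaled copy of $\E$ and has a copy $\partial\Omega_{-n}$ of $V_0$ as its boundary. The energy on $\Omega$ is the increasing limit of these energies, and $\partial\Omega$ consists of the points that lie in $\partial\Omega_{-n}$ for all large $n$. The next result answers the question in \cite[Remark~1]{Rog}.

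\begin{theorem}\label{blowup}
Let $\mu$ be any Radon measure of full support on $\Omega$, for example the extension of any Bernoulli measure. The Dirichlet resolvent kernels $G_{-n}^{(z)}$ of the sets $\Omega_{-n}$ converge, uniformly on compact subsets of $\Omega\times\Omega\times(\mathbb{C}\setminus(-\infty,0])$, to the resolvent kernel $G^{(z)}$ of $\Omega$ with $Z=\partial\Omega$. All of these kernels satisfy Theorem~\ref{main}, with constants independent of $n$, $\mu$ and the word.
\end{theorem}
\begin{proof}
The limit energy is a local resistance form. Any finitely many cells lie in a common $\Omega_{-n}$, so the argument for~\eqref{cells} applies on $\Omega$ for all $k\in\mathbb{Z}$, with uniform constants. Hence $\Omega$ is doubling. Bounded sets lie in finitely many cells, so $\Omega$ is complete, and Assumption~\ref{standing} holds.

The kernel $G^{(z)}_{-n}$ is that of the closed set $Z_n=(\Omega\setminus\Omega_{-n})\cup\partial\Omega_{-n}$. These sets decrease to $\partial\Omega$, so the corresponding spaces $\HH_n$ increase and their union contains $\HH_c$. The difference $G^{(z)}(\cdot,y)-G^{(z)}_{-n}(\cdot,y)$ is $\E_z$-orthogonal to $\HH_n$. Hence by~\eqref{coercive},
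\[
 \|G^{(z)}(\cdot,y)-G^{(z)}_{-n}(\cdot,y)\|_{|z|}\le\kappa^{-1}\inf_{v\in\HH_n}\|G^{(z)}(\cdot,y)-v\|_{|z|}\longrightarrow0 .
\]
The convergence is uniform for $(z,y)$ in a compact set, because $G^{(z)}(\cdot,y)$ then ranges over a compact subset of $\HH$. Now apply~\eqref{localsup}.
\end{proof}

\section{Zeros of the resolvent kernel}\label{zerosec}

We now show that the exceptional set in Theorem~\ref{main}(c) cannot be removed by narrowing the sector or by restricting to the setting of~\cite{Rog}.

\begin{theorem}\label{zeros}
There is a pcfss set $X$, with $X\setminus V_0$ connected and with a regular harmonic structure, for which the Dirichlet kernel of the measure with weights $r_j^S$ has the following property. For every $0<\alpha<\pi$ there are points $x_k,y_k$ bounded away from $V_0$, and numbers $z_k\to\infty$ with $|\arg z_k|<\alpha$, such that $G^{(z_k)}(x_k,y_k)=0$.
\end{theorem}

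Let $\GG_1$ be the graph with edges $pa$, $ab$, $bc$, $ab'$, $b'c$, $cq$, and eight further edges joining $b'$ to leaves. Let $\GG_0$ be the single edge $pq$, and obtain $\GG_{n+1}$ by replacing each edge of $\GG_1$ with a copy of $\GG_n$, attached at $p$ and $q$. Each $\GG_n$ is bipartite and has a reflection exchanging $p$ and $q$, which are at distance $4^n$. Vertices keep their degrees at all later levels: $a$ and $c$ have degree $3$, $b$ has degree $2$, and $b'$ has degree $10$.

These graphs define a pcfss set $X$ with $14$ maps and $V_0=\{p,q\}$, in which the maps for the edges $pa$ and $cq$ fix $p$ and $q$ respectively. The set $X\setminus V_0$ is connected. The resistance across $\GG_1$ is $3$, so $r_j=1/3$ is a regular harmonic structure, and the weights of $\mu$ are $r_j^S=1/14$.

We pass to the graphs by spectral decimation (compare~\cite{FS}). By symmetry, $\partial_n\eta_p^{(z)}(p)=\partial_n\eta_q^{(z)}(q)$. Call this number $\mathsf{A}(z)$. It equals $\E_z(\eta_p^{(z)},\overline{\eta_p^{(z)}})$, so is non-zero by~\eqref{coercive}. Define the holomorphic function
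\[
 \zeta(z)=-\partial_n\eta_p^{(z)}(q)/\mathsf{A}(z).
\]
Let $\Pi_n$ be the transition matrix of simple random walk on $\GG_n$. If $(42^nz-\Delta)u=0$ inside each cell of level $n$, then by scaling
\begin{equation}\label{decimation}
 \E_{42^nz}(u,v)=3^n\mathsf{A}(z)\sum_{s\in\GG_n}\deg(s)\,v(s)\bigl(u-\zeta(z)\Pi_nu\bigr)(s),\qquad v\in\F .
\end{equation}
Let $\pi_j(y,x)$ be the $j$-step transition probability of this walk killed at $p$ and $q$. Applying~\eqref{decimation} to the Dirichlet kernel, we find that for vertices $x,y\notin V_0$ of $\GG_n$ and $|\zeta(z)|<1$,
\begin{equation}\label{graphgreen}
 G^{(42^nz)}(y,x)=\frac1{3^n\mathsf{A}(z)\deg x}\sum_{j\ge0}\pi_j(y,x)\,\zeta(z)^j .
\end{equation}

\begin{lemma}\label{range}
The image under $\zeta$ of $\{z:|z|>1,\ |\arg z|<\alpha\}$ contains a punctured neighborhood of $0$.
\end{lemma}
\begin{proof}
Let $G_{\mathrm N}$ be the Neumann kernel. By~\eqref{decimation} with $n=0$, we have $\zeta(z)=G^{(z)}_{\mathrm N}(q,p)/G^{(z)}_{\mathrm N}(p,p)$. For $z>0$ this lies in $(0,1)$, by Theorem~\ref{main}(b) and positive definiteness. Using~\eqref{decimation} with $n=1$ for $G_{\mathrm N}^{(42z)}(\cdot,p)$, we get
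\[
 \zeta(42z)=\mathcal{R}(\zeta(z))\qquad\text{if }|\zeta(z)|<1,
\]
where $\mathcal{R}$ is the generating function of the time the walk on $\GG_1$ takes to reach $p$ from $q$. Thus $\mathcal{R}(\zeta)=\gamma\zeta^4+\dotsb$ with $\gamma>0$, and $0<\mathcal{R}(\zeta)\le\zeta^4$ on $(0,1)$.

It follows that the image $O$ is open, contains an interval $(0,t_0)$, and contains $\mathcal{R}(\zeta)$ whenever $\zeta\in O$ and $|\zeta|<1$. By B\"ottcher's theorem \cite[Section~9]{Mil} there is a conformal coordinate $\omega$ near $0$, real and increasing on the real axis, in which $\mathcal{R}$ is $\omega\mapsto\omega^4$. In this coordinate $O$ contains $\{se^{i\vartheta}:t^4\le s\le t,\ |\vartheta|\le\vartheta_0\}$ for some small $t,\vartheta_0>0$. Once $4^j\vartheta_0\ge\pi$, the $j$th image of this set is the full annulus $t^{4^{j+1}}\le|\omega|\le t^{4^j}$.
\end{proof}

\begin{lemma}\label{smallzeros}
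There are vertices $x_k,y_k$ of $\GG_{k+1}$, lying in the first level cells $b'c$ and $ab$ respectively, with the following property. For every $0<r\le1/2$ and all large $k$, the series $\sum_j\pi_j(y_k,x_k)\zeta^j$ has a zero in $0<|\zeta|<r$.
\end{lemma}
\begin{proof}
The idea is to find two routes from $y_k$ to $x_k$, of which the slightly longer is much more likely. For vertices $s,t$ of $\GG_k$, let $W_k(s,t)$ be the sum, over shortest paths from $s$ to $t$, of the product of $1/\deg$ over the intermediate vertices.

Define an edge $u_kv_k$ of $\GG_k$ as follows. Let $u_1v_1=bc$, and let $u_kv_k$ be the copy of $u_{k-1}v_{k-1}$ in the cell $bc$, with $p$ placed at $b$. Define $u_k'v_k'$ in the same way using $b'$. Both edges lie on shortest paths from $p$ to $q$, and $u_k$ and $u_k'$ are at the same distance $s_k$ from $p$. For $k\ge2$,
\begin{align*}
 W_k(p,u_k)&=\tfrac13\cdot\tfrac12\,W_{k-1}(p,q)^2\,W_{k-1}(p,u_{k-1}),\\
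 W_k(v_k,q)&=\tfrac13\,W_{k-1}(p,q)\,W_{k-1}(v_{k-1},q).
\end{align*}
The primed vertices satisfy the same relations with $\frac1{10}$ in place of $\frac12$, and they have the same values when $k=1$. Hence
\begin{equation}\label{routes}
 W_k(p,u_k)=5^{k-1}W_k(p,u_k'),\qquad W_k(v_k,q)=W_k(v_k',q).
\end{equation}

In $\GG_{k+1}$, let $y_k$ be the copy of $u_k'$ in the cell $ab$, with $p$ placed at $a$. Let $x_k$ be the copy of $v_k$ in the cell $b'c$, using the reflection to place $p$ at $c$. Put $\ell=4^k$. The distances from $y_k$ to $a$ and $b$ are $s_k$ and $\ell-s_k$, and those from $x_k$ to $c$ and $b'$ are $s_k+1$ and $\ell-s_k-1$. So the shortest paths from $y_k$ to $x_k$ are those through $a$ and then $b'$, of length $d=2\ell-1$. The route through $b$ and then $c$ has length $d+2$. Writing $\pi_j=\pi_j(y_k,x_k)$, and in the second line counting only paths that begin with $u_k'v_k'$ and end with $u_kv_k$, we have
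\begin{align*}
 \deg(y_k)\,\pi_d&=W_k(p,u_k')\cdot\tfrac13\cdot W_k(p,q)\cdot\tfrac1{10}\cdot W_k(v_k,q),\\
 \deg(y_k)\,\pi_{d+2}&\ge\tfrac13\cdot W_k(v_k',q)\cdot\tfrac12\cdot W_k(p,q)\cdot\tfrac13\cdot W_k(p,u_k)\cdot\tfrac12 .
\end{align*}
By~\eqref{routes}, $\pi_{d+2}/\pi_d\ge5^k/6$. Also $\pi_{d+1}=0$, because the graph is bipartite, and $\pi_d\ge10^{-d}$.

Let $H(\zeta)=\pi_d^{-1}\sum_{j\ge0}\pi_{d+j}\zeta^j$, so that $H(0)=1$ and $|H|\le2\cdot10^d$ for $|\zeta|\le1/2$. Suppose that $H$ has no zero in $|\zeta|<r$. Then $\log H=(\pi_{d+2}/\pi_d)\zeta^2+\dotsb$ is holomorphic there, with real part at most $C4^k$. The Borel--Carath\'eodory bound for Taylor coefficients gives $5^k/6\le2C4^kr^{-2}$, which is false for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zeros}]
By the two lemmas, for each large $k$ there is $z$ with $|z|>1$ and $|\arg z|<\alpha$ such that $\zeta(z)$ is one of the zeros in Lemma~\ref{smallzeros}. By~\eqref{graphgreen} we may take $z_k=42^{k+1}z$.
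\end{proof}

We do not know whether the kernel on the Sierpinski gasket has a zero-free sector.

\section{Estimates for the heat kernel}\label{heatsec}

We return to the generality of Assumption~\ref{standing}. By \cite[Theorem~10.4]{Kig12}, the semigroup $e^{t\Delta}$ has a jointly continuous kernel $p_t(x,y)$, which is the transition density of the associated diffusion killed on $Z$.

The mass that determines $\rho_\lambda(x)$ may sit where $\rho_\lambda$ is much smaller. The diffusion then leaves the vicinity of $x$ long before time $1/\lambda$, and so $\rho_\lambda$ and $D_\lambda$ must be supplemented by information on where the mass lies.

\begin{definition}
Fix $\delta>0$. A point $w\notin Z$ is a \emph{$\lambda$-well} if
\[
 \lambda\rho_\lambda(w)\,\mu\bigl(B(w,\epsilon\rho_\lambda(w))\bigr)\ge\delta .
\]
Let $\Phi_t(x,y)$ be the least integer $n\ge1$ such that, with $\lambda=n/t$, some $\lambda$-well $w$ satisfies $D_\lambda(x,w)+D_\lambda(w,y)\le n$. If there is no such integer, put $\Phi_t(x,y)=\infty$.
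\end{definition}

\begin{theorem}\label{heat}
There is $\delta_0=\delta_0(N,\epsilon)>0$ such that, if $0<\delta\le\delta_0$, then for all $t>0$ and $x,y\in X\setminus Z$
\[
 c\,\frac{m_{1/t}(x,y)}{t}\,e^{-C\Phi_t(x,y)}\le p_t(x,y)\le C\,\frac{m_{1/t}(x,y)}{t}\,e^{-c\Phi_t(x,y)} .
\]
The constants depend only on $N$, $\epsilon$ and $\delta$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{heat}: Upper bound]
Fix $\lambda>0$, and let $\mathcal{C}$ be the contour made of the arc $|z|=\lambda$, $|\beta|\le3\pi/4$, and the two rays leaving its ends. By the spectral theorem,
\[
 p_{1/\lambda}(\cdot,y)=\frac1{2\pi i}\int_{\mathcal{C}}e^{z/\lambda}G^{(z)}(\cdot,y)\,dz .
\]
Since $\int_{\mathcal{C}}|e^{z/\lambda}||dz|\lesssim\lambda$, it follows from~\eqref{wgreen} that every bounded weight $f$ of slope $\tau\le c_1\cos(3\pi/8)$ at scale $\lambda$ satisfies
\begin{equation}\label{smoothing}
 \|e^fp_{1/\lambda}(\cdot,y)\|_{L^2}\lesssim e^{f(y)}\bigl(\lambda\rho_\lambda(y)\bigr)^{1/2}.
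\end{equation}
Taking $f=0$ and $\lambda=2/t$, we get $p_t(x,y)\lesssim t^{-1}m_{1/t}(x,y)$. This suffices if $\Phi_t(x,y)\le4$.

Now let $n$ be any integer with $4\le n<\Phi_t(x,y)$. Put $\lambda=n/t$ and $t'=t-2/\lambda\ge t/2$, and let $W$ be the set of $\lambda$-wells. Let $f_0$ and $f_1$ be the weights associated with
\[
 F_0=\tau\min\{n,D_\lambda(x,\cdot)\},\qquad
 F_1=\tau\min\Bigl\{n,\ \inf_{w\in W}\bigl(D_\lambda(x,w)+D_\lambda(w,\cdot)\bigr)\Bigr\}.
\]
Both have slope $\tau$. We have $F_0(x)=0$, and $F_1(y)=\tau n$ by the choice of $n$. Also $0\le F_1-F_0\le\tau n$, and $F_1=F_0$ on $W$. If $p\in P\setminus W$ then $\lambda\mu(Q_p)<\delta/\rho(p)$, so for real $v\in\HH$
\begin{equation}\label{nowell}
 \frac1{t'}\int(f_1-f_0)v^2\,d\mu\le2\tau\lambda\sum_{p\in P\setminus W}\int_{Q_p}v^2\,d\mu\le2\tau\delta\,\mathcal{S}(v).
\end{equation}

For $0\le s\le t'$ set $f^s=f_0+(s/t')(f_1-f_0)$, which is again a weight of slope $\tau$, and let $v_s=e^{f^s}p_{s+1/\lambda}(\cdot,x)$. By~\eqref{nowell}, Proposition~\ref{hardy} and~\eqref{conj2},
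\begin{align*}
 \frac12\frac d{ds}\|v_s\|_{L^2}^2
 &=\frac1{t'}\int(f_1-f_0)v_s^2\,d\mu-\E(e^{-f^s}v_s,e^{f^s}v_s)\\
 &\le C_1\tau(\delta+\tau)\|v_s\|_\lambda^2-\E(v_s),
\end{align*}
where $C_1$ depends only on $N$ and $\epsilon$. Fix $\delta_0>0$ and $0<\tau\le c_1\cos(3\pi/8)$ with $C_1(\delta_0+\tau)\le1/2$. The right side is then at most $\frac12\tau\lambda\|v_s\|_{L^2}^2$, so $\|v_{t'}\|_{L^2}\le e^{\tau n/2}\|v_0\|_{L^2}$. Applying~\eqref{smoothing} to $f_0$ and to $-f_1$, we obtain
\[
 p_t(x,y)=\int v_{t'}\,e^{-f_1}p_{1/\lambda}(\cdot,y)\,d\mu
 \lesssim\lambda m_\lambda(x,y)\,e^{\tau n/2+f_0(x)-f_1(y)}
 \lesssim\frac{m_{1/t}(x,y)}t\,ne^{-\tau n/2}.
\]
Take $n=\Phi_t(x,y)-1$, or let $n\to\infty$ if $\Phi_t(x,y)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{heat}: Lower bound]
Suppose $n=\Phi_t(x,y)<\infty$, and let $\lambda=n/t$ and $w$ be as in the definition. Let $T$ be the time at which the killed diffusion hits $w$. The function $s\mapsto p_s(w,w)$ is decreasing. Using the strong Markov property once from $x$, then symmetry, and then the strong Markov property from $y$, we get
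\begin{equation}\label{throughwell}
 p_t(x,y)\ge\mathbb{P}_x(T<t/2)\,\mathbb{P}_y(T<t/2)\,p_t(w,w).
\end{equation}

To bound the probabilities, recall that $\mathbb{E}_xe^{-\lambda T}=G^{(\lambda)}(x,w)/G^{(\lambda)}(w,w)$ for every $\lambda>0$; see \cite[Section~4.2]{FOT}, noting that points have positive capacity. Put
\[
 a=\bigl(G^{(\lambda)}(x,x)/G^{(\lambda)}(w,w)\bigr)^{1/2}.
\]
Then $\mathbb{E}_xe^{-\lambda T}\le a$ by the Cauchy--Schwarz inequality. Since $D_\lambda(x,w)+3\le4n$, Lemma~\ref{sqrtgrowth} with $K=400$ gives $\mathbb{E}_xe^{-400\lambda T}\ge ae^{-160n}$. Hence
\begin{equation}\label{hitting}
 \mathbb{P}_x(T<t/2)\ge\mathbb{E}_xe^{-400\lambda T}-e^{-399n/2}\,\mathbb{E}_xe^{-\lambda T}\ge\tfrac12ae^{-160n},
\end{equation}
and similarly for $y$.

It remains to bound $p_t(w,w)$. Let $u=G^{(\lambda)}(\cdot,w)$. By the spectral theorem there is a measure $\nu$ on $[0,\infty)$ with
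\[
 p_t(w,w)=\int e^{-t\xi}\,d\nu(\xi),\qquad u(w)=\int\frac{d\nu(\xi)}{\lambda+\xi},\qquad\|u\|_{L^2}^2=\int\frac{d\nu(\xi)}{(\lambda+\xi)^2}.
\]
As $w$ is a well, it follows from~\eqref{near} that
\[
 \lambda\|u\|_{L^2}^2\ge\frac{\delta u(w)^2}{4\rho_\lambda(w)}\ge\delta\epsilon\,u(w).
\]
Let $L=2/(\delta\epsilon)$. The range $\xi>L\lambda$ contributes at most $u(w)/L$ to $\lambda\|u\|_{L^2}^2$, so $\nu([0,L\lambda])\ge\lambda u(w)/L$. Therefore
\[
 p_t(w,w)\ge L^{-1}e^{-Ln}\lambda\,G^{(\lambda)}(w,w).
\]
Substituting this and~\eqref{hitting} into~\eqref{throughwell}, and using Lemma~\ref{diag}, we get $p_t(x,y)\ge c\lambda m_\lambda(x,y)e^{-Cn}$. Finally $\lambda m_\lambda\ge t^{-1}m_{1/t}$ by~\eqref{rhomono}.
\end{proof}

\begin{remark}
If $\mu$ is doubling and $Z=\emptyset$, then for small $\delta$ every point is a well, and $\rho_{1/t}(x)/t\simeq1/\mu(B(x,\rho_{1/t}(x)))$. In that case $\Phi_t(x,y)$ is the least $n$ with $D_{n/t}(x,y)\le n$, and Theorem~\ref{heat} takes the familiar form found in~\cite{HK,GT}. On an interval, for example, $\Phi_t\simeq1+|x-y|^2/t$, whereas the exponent $d_{k(1/t)}$ in \cite[Theorem~10.2]{Rog} has size $|x-y|/\sqrt t$.
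\end{remark}

\begin{thebibliography}{99}

\bibitem{Agm} S.~Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.

\bibitem{Anc} A.~Ancona, \emph{Negatively curved manifolds, elliptic operators, and the Martin boundary}, Ann. of Math. \textbf{125} (1987), 495--536.

\bibitem{BK} M.~T. Barlow and T.~Kumagai, \emph{Transition density asymptotics for some diffusion processes with multi-fractal structures}, Electron. J. Probab. \textbf{6} (2001), no.~9.

\bibitem{Chain} \emph{Chain characterizations and heat kernel estimates with position-dependent scaling}, preprint (2026), arXiv:2612.06684.

\bibitem{CT} J.~M. Combes and L.~Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

\bibitem{Cro} D.~A. Croydon, \emph{Heat kernel fluctuations for a resistance form with non-uniform volume growth}, Proc. London Math. Soc. \textbf{94} (2007), 672--694.

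\bibitem{CHK} D.~A. Croydon, B.~M. Hambly and T.~Kumagai, \emph{Heat kernel estimates for FIN processes associated with resistance forms}, arXiv:1711.09506.

\bibitem{Dav} E.~B. Davies, \emph{Explicit constants for Gaussian upper bounds on heat kernels}, Amer. J. Math. \textbf{109} (1987), 319--333.

\bibitem{DH} E.~B. Davies and E.~M. Harrell, \emph{Conformally flat Riemannian metrics, Schr\"odinger operators, and semiclassical approximation}, J. Differential Equations \textbf{66} (1987), 165--188.

\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda, \emph{Dirichlet forms and symmetric Markov processes}, 2nd ed., de Gruyter, 2011.

\bibitem{FS} M.~Fukushima and T.~Shima, \emph{On a spectral analysis for the Sierpinski gasket}, Potential Anal. \textbf{1} (1992), 1--35.

\bibitem{FNR} R.~Fulsche, M.~Nursultanov and G.~Rozenblum, \emph{Negative eigenvalue estimates for the 1D Schr\"odinger operator with measure-potential}, arXiv:2408.05980.

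\bibitem{GT} A.~Grigor'yan and A.~Telcs, \emph{Two-sided estimates of heat kernels on metric measure spaces}, Ann. Probab. \textbf{40} (2012), 1212--1284.

\bibitem{HKK} B.~M. Hambly, J.~Kigami and T.~Kumagai, \emph{Multifractal formalisms for the local spectral and walk dimensions}, Math. Proc. Cambridge Philos. Soc. \textbf{132} (2002), 555--571.

\bibitem{HK} B.~M. Hambly and T.~Kumagai, \emph{Transition density estimates for diffusion processes on post critically finite self-similar fractals}, Proc. London Math. Soc. \textbf{78} (1999), 431--458.

\bibitem{IPRRS} M.~Ionescu, E.~P.~J. Pearse, L.~G. Rogers, H.-J. Ruan and R.~S. Strichartz, \emph{The resolvent kernel for PCF self-similar fractals}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4451--4479.

\bibitem{Kig01} J.~Kigami, \emph{Analysis on fractals}, Cambridge University Press, 2001.

\bibitem{Kig09} J.~Kigami, \emph{Volume doubling measures and heat kernel estimates on self-similar sets}, Mem. Amer. Math. Soc. \textbf{199} (2009), no.~932.

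\bibitem{Kig12} J.~Kigami, \emph{Resistance forms, quasisymmetric maps and heat kernel estimates}, Mem. Amer. Math. Soc. \textbf{216} (2012), no.~1015.

\bibitem{Kum} T.~Kumagai, \emph{Heat kernel estimates and parabolic Harnack inequalities on graphs and resistance forms}, Publ. Res. Inst. Math. Sci. \textbf{40} (2004), 793--818.

\bibitem{MP} S.~Mayboroda and B.~Poggi, \emph{Exponential decay estimates for fundamental solutions of Schr\"odinger-type operators}, arXiv:1801.05499.

\bibitem{Mil} J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton University Press, 2006.

\bibitem{Mur} M.~Murugan, \emph{On the length of chains in a metric space}, J. Funct. Anal. \textbf{279} (2020), 108627.

\bibitem{Rog} L.~G. Rogers, \emph{Estimates for the resolvent kernel of the Laplacian on p.c.f. self-similar fractals and blowups}, Trans. Amer. Math. Soc. \textbf{364} (2012), 1633--1685. Numbering follows the arXiv version of September 2010.

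\bibitem{Shen} Z.~Shen, \emph{On fundamental solutions of generalized Schr\"odinger operators}, J. Funct. Anal. \textbf{167} (1999), 521--564.

\bibitem{Str} R.~S. Strichartz, \emph{Fractals in the large}, Canad. J. Math. \textbf{50} (1998), 638--657.

\bibitem{Wan} A.~Wannebo, \emph{Hardy inequalities}, Proc. Amer. Math. Soc. \textbf{109} (1990), 85--95.

\end{thebibliography}

\end{document}
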